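# Sharp decay rates for convolution kernels of 2D Fourier multipliers based on real analytic functions

Claude

*Autonomous unpublished manuscript*

## 1. Background and Theorem Statements

This paper determines the exact decay rate, including the logarithmic factor, of the convolution kernels studied by Greenblatt in [G1]. That paper finds the sharp exponent when it is below $1/2$, and leaves open whether a general statement exists beyond that range. The formula given here covers all real exponents and needs no nondegeneracy condition.

A partition of unity reduces the problem to a neighborhood of the origin. Write $\mathbf x=(x,y)$ and let
$$g=\chi_E\prod_i|f_i|^{\gamma_i}.\tag{1.1}$$
The finitely many $f_i\not\equiv0$ are real analytic, the $\gamma_i$ are real, and the boundary of $E$ lies in the zero set of a nonzero real analytic function. We assume that $g$ is integrable, with positive integral on every neighborhood of the origin.

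Let $U$ be a disk about the origin, sufficiently small depending on $g$. For $N\ge1$, let $S_N$ consist of the functions $\alpha$ supported in $U$, of class $C^N$ away from the origin, with
$$\|\alpha\|_N=\max_{|j|\le N}\sup|\mathbf x|^{|j|}|\partial^j\alpha(\mathbf x)|<\infty .$$
The amplitudes of [G1] are those of $S_1$. The kernel is
$$K_\alpha(\xi)=\int\alpha g\,e^{i\xi\cdot\mathbf x}\,d\mathbf x,\qquad\text{and we write }\lambda=2+|\xi|.$$

Lemmas 1.1 and 1.2 of [G1] give $\epsilon,\delta_v>0$ and $d,e_v\in\{0,1\}$ such that, for a unit vector $v$, small fixed $c$, and $r\to0$,
$$\int_{|\mathbf x|<r}g\approx r^\epsilon|\ln r|^d,\qquad \int_{|\mathbf x\cdot v|<r,\ |\mathbf x\cdot v^\perp|<c}g\approx r^{\delta_v}|\ln r|^{e_v}.\tag{1.2}$$
The main result of [G1] is that the sharp exponent is $\min_v\delta_v$ when this is less than $1/2$. Otherwise it gives the bound $\lambda^{-1/2}(\ln\lambda)^2$.

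The companion paper [G2] has bounds for all powers of a single function, provided no edge polynomial of its Newton polygon vanishes off the axes. This excludes curved zero sets. Indicator functions of domains with real analytic boundary are treated in [G3], and weighted integrals with a fixed phase in [PY]. The recent paper [G4] places the weights (1.1) on surfaces in $\mathbb R^3$ and obtains sharp results for exponents below $1/3$.

To state our formula, choose a real analytic $F\not\equiv 0$ that is divisible by each $f_i$ and vanishes on $\partial E$. Choose linear coordinates in which the lowest order homogeneous part of $F$ does not vanish identically on the $y$-axis.

A *horn* is a pair $H=(\psi,m)$. Here $m\ge1$ is rational, and $\psi(x)=O(x)$ is a real convergent series in a fractional power of $x>0$. Let $k>1$ be the exponent of the first nonlinear term of $\psi$, with $k=\infty$ if $\psi$ is linear, and put $\bar m=\min(m,k)$. For $Y$ outside a finite set there is an expansion in increasing powers of $x$,
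$$g(x,\psi(x)+x^mY)=\sum_\nu x^\nu P_\nu(Y).\tag{1.3}$$
Let $\nu(H)$ be the first $\nu$ for which $P_\nu$ is not a polynomial, or $\infty$ if there is none. Define
$$M(H)=1+m+\nu(H),\qquad \delta(H)=\min\Big\{\frac{M(H)}{\bar m},\ \frac{M(H)+\frac12(m-\bar m)}{m}\Big\},\qquad \delta=\inf_H\delta(H).\tag{1.4}$$
The infimum includes the horns of both $g(x,y)$ and $g(-x,y)$. Lemma 2.1 reduces it to the minimum of an explicit finite list.

Typically $r^{M}$ is the mass of the part of the horn where $x\approx r$. All of this part fits in a strip of width $r^{\bar m}$, while a tangent strip of width $r^m$ captures the fraction $r^{(m-\bar m)/2}$ of it. These tangent strips usually miss the origin, so (1.2) does not detect them.

The logarithm is determined as follows. A *plateau* is a pair $(\psi,I)$, where $I\subset(1,\infty)$ is an open interval and either $\psi$ is linear or $I\subset(k,\infty)$, such that $M(\psi,m)=\delta\bar m$ for all rational $m\in I$. It is *balanced* if both of the following hold:

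- $\psi=cx$ and $\delta$ is an odd integer.
- For all but finitely many rational $m\in I$, the set $E$ contains near the origin exactly two of the four arcs $y=cx\pm|x|^m$, $x\gtrless0$, and these two are opposite.

Put $e_1=1$ if there is a plateau, and $e_0=1$ if there is an unbalanced plateau. Otherwise these numbers are $0$. Thus $e_0=e_1$ unless $\delta$ is an odd integer.

**Theorem 1.1.** One has $\delta>0$, and $\delta=\infty$ exactly when $g$ agrees almost everywhere near the origin with a real analytic function. Suppose $\delta<\infty$ and $\alpha\in C_c^\infty(U)$.

**a)** There is a constant $C$ such that
$$|K_\alpha(\xi)|\le C\lambda^{-\delta}(\ln\lambda)^{e_0}.\tag{1.5}$$

**b)** If $\alpha(0)\ne0$, then (1.5) is sharp: $K_\alpha(\xi)$ is not $o(\lambda^{-\delta}(\ln\lambda)^{e_0})$.

Rougher amplitudes contribute exactly one more term, $\Theta_N(\lambda)=\int_Ug\,(1+\lambda|\mathbf x|)^{-N}$. By (1.2), it is comparable to $\lambda^{-\epsilon}(\ln\lambda)^d$, $\lambda^{-N}(\ln\lambda)^{d+1}$ or $\lambda^{-N}$, according as $\epsilon<N$, $\epsilon=N$ or $\epsilon>N$.

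**Theorem 1.2.**

**a)** For every $N\ge1$,
$$\sup_{\|\alpha\|_N\le1}|K_\alpha(\xi)|\le C\big(\lambda^{-\delta}(\ln\lambda)^{e_1}+\Theta_N(\lambda)\big),\tag{1.6}$$
and the left side is not $o(\cdot)$ of the right side. The first term is omitted if $\delta=\infty$.

**b)** The best exponent for the class $S_1$ is $\min(\delta,1)$. If $\delta<1$, then (1.5) holds for every $\alpha\in S_1$, and it is sharp whenever $\alpha\ge c>0$ near the origin.

The discussion after Theorem 1.6 of [G1] suggests that the threshold $1/2$ cannot be raised even in a fixed direction. In fact it can.

**Theorem 1.3.** Fix a unit vector $v$, and let $U$ be small depending on $v$. For $\xi$ within a fixed distance of the line $\mathbb Rv$,
$$|K_\alpha(\xi)|\le C\|\alpha\|_N\int_Ug\,(1+\lambda|\mathbf x\cdot v|)^{-N}.\tag{1.7}$$
If $\delta_v<1$, this gives $K_\alpha(\xi)=O(\lambda^{-\delta_v}(\ln\lambda)^{e_v})$ for $\alpha\in S_1$. That bound is sharp if $\alpha\ge0$ everywhere and $\alpha\ge c>0$ near the origin. In all cases the best exponent for $S_1$ in direction $v$ is $\min(\delta_v,1)$.

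Here are three illustrations of (1.4).

1. Let $g=|f|^\gamma$ with $\gamma$ negative or irrational. Only horns for which $f$ has a complex root $y=\psi(x)+O(x^m)$ matter. For these, $\nu(H)=\gamma\min(a+bm)$, with $(a,b)$ ranging over the Newton polygon of $f(x,\psi(x)+y)$.
2. Let $E=\{x>0,\ 0<y-x^2<x^5\}$ and $g=\chi_E|\mathbf x|^a$, with $-5<a<-4$. The horn $(x^2,5)$ gives $\delta=(15+2a)/10$. This is smaller than $\min_v\delta_v=(6+a)/2$, so the uniform formula of [G1] fails at every value in $(1/2,1)$.
3. Let $g=\big((x^2+y^2)(x^2+y^2+x^4)\big)^{1/2}$. The first two terms of (1.3) at the horn $(0,1)$ are polynomials, and $\delta=8$ although $\epsilon=4$.

Our last theorem holds in every dimension. Section 1.2 of [G4] describes as a heuristic that decay exponents below $1$ are governed by the heaviest slab. The upper bound for semialgebraic phases and amplitude $1$ is the stationary set theorem of [BGZZ]. We extend that theorem to singular weights and Lipschitz amplitudes, and this proves the heuristic.

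**Theorem 1.4.** Let $D_0$ be a closed ball about the origin in $\mathbb R^n$, $n\ge2$. Let the $f_i$ and a map $\Gamma$ into $\mathbb R^{n'}$ be real analytic near $D_0$. Let $E\subset D_0$ be globally subanalytic, and suppose (1.1) is integrable. Put
$$I(\xi)=\int\alpha g\,e^{i\xi\cdot\Gamma},\qquad S(\xi)=\sup_s\int_{s\le\xi\cdot\Gamma\le s+\pi}g .$$

**a)** If $\alpha$ is Lipschitz, then $|I(\xi)|\le CS(\xi)$. If $\alpha$ is $C^1$ off the origin with $|\alpha|+|\mathbf x||\nabla\alpha|$ bounded, then $|I(\xi)|\le CS(\xi)\ln\lambda$.

**b)** Suppose $\alpha$ is Lipschitz and positive on $D_0$, $0<\kappa<1$, and $e\ge0$. Then $I=O(\lambda^{-\kappa}(\ln\lambda)^e)$ if and only if $S=O(\lambda^{-\kappa}(\ln\lambda)^e)$.

We do not obtain an explicit formula like (1.4) for $n\ge3$. We also do not determine the rate in a single direction for smooth $\alpha$ when $\delta_v\ge1$.

## 2. Resolution of singularities and a decomposition into atoms

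The tree of roots below follows Kuo and Lu [KL], and the associated regions are those of [PS] and [G1]. The additional step is to subtract, on each region, the part of $g$ that is analytic in $y$. We work in $x>0$; the same constructions apply to $g(-x,y)$. We write $t=x^{1/q}$ for a sufficiently divisible integer $q$, and ord for the order of vanishing in $x$.

Multiply $F$ by $y$, and by $y-cx$ for each real line $y=cx$ on which its lowest order part vanishes. By the theorems of Weierstrass and Puiseux, $F$ has finitely many distinct roots $y=\rho_j(x)=O(x)$, which are convergent complex series in $t$. Moreover
$$g=\chi_E\,u\prod_j|y-\rho_j(x)|^{\beta_j},\tag{2.1}$$
where $u>0$ is analytic, the $\beta_j$ are real, and $\chi_E$ is constant between consecutive real roots.

For a horn $H=(\psi,m)$, let $J(H)=\{j:\rho_j-\psi=O(x^m)\}$. For $j\in J(H)$ put $c_j=\lim x^{-m}(\rho_j-\psi)$, and let $\Omega_H=\mathbb R\setminus\{c_j\}$. Substitute $y=\psi+x^mY$ in (2.1) and extract the leading power of $x$ from each factor. This gives $g=x^{\nu_0}G(t,Y)$ with $G$ analytic near $\{0\}\times\Omega_H$, which is (1.3). Over each component of $\Omega_H$, the function $G$ is positive or identically zero. Three facts follow.

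- If $J(H)$ is empty, then $G$ is analytic in $(t,tY)$, so $\nu(H)=\infty$.
- Changing $\psi$ by $O(x^m)$ translates $Y$ by an analytic function of $t$. This changes neither $M$ nor $\bar m$, and we identify such horns.
- If $\nu(H)<\infty$, then $G\not\equiv0$ and $\nu_0\le\nu(H)$. Hence for small $r$,
$$\int_{r\le x\le2r,\ |y-\psi|\le Cr^m}g\gtrsim r^{M(H)}.\tag{2.2}$$
In particular $M(H)>0$.

**The tree.** The first *vertex* is the horn $(0,1)$. Suppose $H$ is a vertex with exponent $m_1$. For each real number $c$ among its $c_j$, consider the roots with $j\in J(H)$ and $c_j=c$. Let $\psi$ be the linear one among them if there is one, and otherwise the real part of any of them. Let $m_2\in(m_1,\infty]$ be the least value of $\operatorname{ord}(\rho_j-\psi)$ over these roots. We call $\sigma=(\psi,m_1,m_2)$ an *edge* leaving $H$. If $m_2<\infty$, it ends at the new vertex $(\psi,m_2)$.

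At the new vertex some $c_j$ has real part zero and some $c_j$ is nonzero. So each edge leaving it carries fewer roots, and the tree is finite. Following a root down the tree shows that any horn with $J(H)\ne\emptyset$ is either a vertex, or equals $(\psi,m)$ with $m_1<m<m_2$ for some edge.

The roots carried by an edge are those with $\rho_j-\psi=o(x^{m_1})$. The tangent line of $\psi$ is a root, so an edge is either *straight* ($\psi$ is linear) or *curved* ($k\le m_1$). Since $0$ is a root, likewise either $\psi=0$ or $\operatorname{ord}\psi\le m_1$.

**Expansion on an edge.** Put $z=y-\psi(x)$, $Z_1=z/x^{m_1}$ and $Z_2=x^{m_2}/z$, with $Z_2=0$ if $m_2=\infty$. When $t,Z_1,Z_2$ are small, (2.1) gives
$$g=x^{a_0}h_0(z)W(t,Z_1,Z_2),\qquad h_0(z)=\chi_\pm|z|^{b_0}\ \text{ for }\pm z>0.\tag{2.3}$$
Here $\chi_\pm\in\{0,1\}$, and $W$ is analytic with $W(0)>0$. Since $Z_1Z_2$ is zero or a positive power of $t$, we can arrange that no monomial of $W$ contains both $Z_1$ and $Z_2$. Then (2.3) is a series of distinct *terms* $x^ah(z)$, each $h$ being homogeneous of some degree $b\in b_0+\mathbb Z$.

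Call $\sigma$ *regular* if $h_0$ is a polynomial, possibly zero. We define a function $R_\sigma$ and a finite set of *principal terms*.

- If $\sigma$ is not regular, $R_\sigma=0$ and the only principal term is the leading one.
- If $\sigma$ is regular, $R_\sigma$ is the sum of the terms with $b\ge0$. The other terms are multiples of $x^{a_0}z^{b_0}t^iZ_2^n$ with $n>b_0$. The principal terms are those among them for which $(i,n)$ is minimal in the product order. By Dickson's lemma there are finitely many.

In both cases no principal term is a polynomial in $z$, and
$$g-R_\sigma=\sum_{\text{principal}}x^ah(z)\,W_{a,h}(t,Z_1,Z_2)\tag{2.4}$$
with $W_{a,h}$ analytic. For a principal term, write $M_{a,b}(m)=1+a+(1+b)m$.

**Lemma 2.1.**

**a)** For rational $m\in[m_1,m_2]$, one has $M(\psi,m)\le\min M_{a,b}(m)$, the minimum being over the principal terms. Equality holds if $m_1<m<m_2$.

**b)** The number $\delta$ is the least member of the following finite list: $\delta(H)$ for each vertex $H$, and, for each nonregular edge with $m_2=\infty$, the number $1+b_0$ if it is straight and $\frac32+b_0$ if it is curved. In particular $\delta>0$.

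**Proof.** Put $z=x^mY$ in (2.3). This is allowed for all $Y\ne0$ if $m_1<m<m_2$, for small $Y\neq0$ if $m=m_1$, and for large $|Y|$ if $m=m_2$. There $P_\nu$ is the sum of the $h(Y)$ over the terms with $a+bm=\nu$. This is a finite sum, or an expansion at $0$ or $\infty$, in homogeneous functions of distinct degrees. So it is a polynomial only if each $h$ is, which gives the inequality. Equality for $m_1<m<m_2$ follows from (2.4).

For b), note that $\delta(H)\ge\kappa$ means
$$M\ge\kappa\bar m\quad\text{and}\quad M\ge\kappa m-\tfrac12(m-\bar m).\tag{2.5}$$
Along an edge, $\bar m$ is identically $m$ or identically $k$, so the right sides are affine in $m$. Let $\kappa$ be the least member of the list. By a), each $M_{a,b}$ satisfies (2.5) at the finite endpoints of its edge.

If $m_2=\infty$, principal terms exist only for nonregular edges, and $1+b_0>0$ by integrability. The slope $1+b_0$ of $M_{a,b}$ is then at least the slopes in (2.5). So (2.5) holds along every edge, and $\delta\ge\kappa$. Conversely, the numbers attached to infinite edges are the limits of $\delta(\psi,m)$ as $m\to\infty$. ∎

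Thus each $M_{a,b}$ satisfies (2.5) with $\kappa=\delta$ for all real $m$ in its edge. Call a principal term *critical* if $M_{a,b}(m)\equiv\delta\bar m$. By Lemma 2.1a, an edge with a critical term is a plateau. Conversely, take any rational exponent of a plateau that is not the exponent of a vertex. The corresponding horn lies on an edge, and that edge has a critical term.

On a curved edge, a critical term has $b=-1$ and $1+a=\delta k$. Then $m_2<\infty$, and (2.5) forces $\delta\le\frac12$.

On a straight edge $\psi=cx$, a critical term has $a=-1$ and $b=\delta-1>-1$, so the edge is not regular. The roots for $x<0$ arise from those for $x>0$ by the substitution $t\to e^{i\pi/q}t$. This preserves the order of each $\rho_j-cx$ and the modulus of its leading coefficient. So the same edge occurs for $x<0$, and in all four quadrants of the $(x,z)$-plane,
$$g=W(0)\,|x|^{-1}|z|^{\delta-1}\chi(\operatorname{sgn}x,\operatorname{sgn}z)\,\big(1+O(t,Z_1,Z_2)\big),\tag{2.6}$$
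with $\chi\in\{0,1\}$ and analytic error terms. Call the edge *balanced* if $\delta$ is odd and $\chi$ is the indicator of two opposite quadrants. Then $e_1=1$ exactly when there is a critical term, and $e_0=1$ exactly when there is one on an edge that is not balanced.

**The outer region.** Where $|x/y|$ is small, $g=h_0(y)W(y,x/y)$, with $h_0$ and $W$ as in (2.3). We regard this region as an edge $\sigma_0$ ending at $(0,1)$. If $h_0$ is a polynomial, let $R_0=R_{\sigma_0}$ be the sum of the terms with nonnegative powers of $y$. Otherwise let $R_0=0$. The terms of $R_0$ are $w_{in}x^ny^{b_0+i-n}$ with $n\le b_0+i$ and $|w_{in}|\le C^{i+n+1}$. Hence $R_0$ is analytic near the origin and is $O(|\mathbf x|^{b_0})$.

**Lemma 2.2.** Let $H$ be a vertex, $\sigma'$ the edge ending at $H$, and $\sigma$ an edge leaving $H$ at $Y=c$.

**a)** $x^{-\nu(H)}(g-R_{\sigma'})$ is analytic in $(t,Y)$ near $\{0\}\times\Omega_H$.

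**b)** $x^{-\nu(H)}(R_\sigma-R_{\sigma'})$ is analytic in $(t,Y)$ near $(0,c)$.

**c)** In the outer region, $|y|^{-\nu(0,1)}(g-R_0)$ is analytic in $(y,x/y)$ for each sign of $y$.

If $\nu(H)=\infty$, these statements mean that the differences vanish.

**Proof.** By construction $x^{-\nu_0}R_{\sigma'}$ is analytic near $\{0\}\times\mathbb R$, and its Taylor coefficients in $t$ are polynomials in $Y$. Likewise $x^{-\nu_0}R_\sigma$ is analytic near $(0,c)$.

If $\sigma'$ is not regular, then $P_{\nu_0}$ is asymptotic at infinity to a positive multiple of the nonpolynomial function $h_0$. So $\nu(H)=\nu_0$, and a) and c) are clear. If $\sigma'$ is regular, the coefficients of $g-R_{\sigma'}$ of order below $\nu(H)$ are polynomials. For large $|Y|$ they contain only negative powers of $Y$, so they vanish. This proves a). At the vertex $(0,1)$ these coefficients correspond to the homogeneous parts of $g-R_0$, which proves c).

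If $\sigma$ is not regular, then again $\nu(H)=\nu_0$, and b) is clear. Otherwise recenter so that $Y=Z_1$, and write
$$g-R_{\sigma'}=(R_\sigma-R_{\sigma'})+(g-R_\sigma).$$
At each order in $x$, the first summand has only nonnegative powers of $Y$ and the second only negative powers. By a), both vanish at orders below $\nu(H)$. ∎

An *atom* with center $\psi$, dyadic length $r$, width $w\le r$ and mass $\mu$ is a function
$$\frac{\mu}{rw}\,A\Big(\frac xr,\frac{y-\psi(x)}w\Big).$$
Here $A$ is supported in $[\frac12,2]\times[-C,C]$, and each derivative of $A$ has a bound independent of the atom. We allow the reflection $x\to-x$. When $\psi=0$ and $w=r$, we also allow $x$ and $y$ to be interchanged.

**Lemma 2.3.** On $U$, the function $g-R_0$ is a sum of finitely many families of atoms of the following two kinds.

- For a vertex $(\psi,m)$ with $M<\infty$: one atom for each $r$, with $w=r^m$ and $\mu=r^M$.
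- For a principal term of an edge: at most one atom for each dyadic $r$ and $w$ with $r^{m_2}\le w\le r^{m_1}$, with $\mu=r^{1+a}w^{1+b}$.

Also, $R_0$ is a sum of atoms with $\psi=0$ and $w=r$. To each of all these atoms one can attach a set $Q$, on which $|\mathbf x|\approx r$ and $|y-\psi|\lesssim w$, so that $\mu\lesssim\int_Qg$ and the sets $Q$ have bounded overlap.

**Proof.** Fix a smooth even $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $[-1,1]$ and to $0$ off $[-2,2]$. Take $\Lambda$ large, and then $U$ small. Put
$$\zeta^+_\sigma=\zeta(\Lambda z/x^{m_1}),\qquad\zeta_\sigma^-=\zeta\big(z/(\Lambda x^{m_2})\big),\qquad\zeta^-_{\sigma_0}=\zeta\big(y/(\Lambda x)\big),$$
with $\zeta_\sigma^-=0$ if $m_2=\infty$. At a vertex $H$, summing over the edges $\sigma$ that leave it, we have
$$\zeta^-_{\sigma'}(g-R_{\sigma'})=V_H+\sum_\sigma(\zeta_\sigma^+-\zeta^-_\sigma)(g-R_\sigma)+\sum_\sigma\zeta^-_\sigma(g-R_\sigma),$$
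where
$$V_H=\Big(\zeta^-_{\sigma'}-\sum_\sigma\zeta_\sigma^+\Big)(g-R_{\sigma'})+\sum_\sigma\zeta^+_\sigma(R_\sigma-R_{\sigma'}).$$
Iterating from $(0,1)$ writes $g-R_0$ as the sum of the $V_H$, the edge pieces $(\zeta_\sigma^+-\zeta_\sigma^-)(g-R_\sigma)$, and the outer piece $(1-\zeta^-_{\sigma_0})(g-R_0)$.

The first cutoff in $V_H$ is supported in a compact subset of $\Omega_H$. So by Lemma 2.2, $V_H$ is $x^{\nu(H)}$ times a smooth function of $(t,Y)$ with compact support in $Y$. A smooth dyadic partition in $x$ gives the vertex atoms. By Lemma 2.2c, a dyadic partition in $|y|$ turns the outer piece into atoms of the same kind for the vertex $(0,1)$. For all these atoms, the set $Q$ is supplied by (2.2).

For an edge piece, use (2.4) and even dyadic partitions in $x$ and $z$. The derivative bounds hold because $t,Z_1,Z_2$ are monomials in $x$ and $z$. Let $Q$ be the dyadic box containing the support of the atom. Since $\Lambda$ is large, (2.3) holds on $Q$, and $\int_Qg\approx r^{1+a_0}w^{1+b_0}\gtrsim\mu$.

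Finally, if $R_0\ne0$, then $g\approx|\mathbf x|^{b_0}$ in the outer region. Dyadic and conic partitions split $R_0$ into atoms of mass $r^{2+b_0}$, and we take $Q$ to be an annulus. ∎

If $\delta=\infty$, then $g-R_0$ has no atoms, so $g=R_0$ is analytic. The converse is clear from (1.3). With Lemma 2.1b, this proves the first sentence of Theorem 1.1.

## 3. Proofs of the estimates of Theorems 1.1–1.4

We may assume $|\xi|\ge1$. We use the van der Corput lemma [S, p. 334]: on an interval,
$$\Big|\int e^{i\phi}b\Big|\lesssim B^{-1/j}\big(\|b\|_\infty+\|b'\|_1\big)$$
if $|\phi^{(j)}|\ge B$, where either $j=2$, or $j=1$ and $\phi'$ is monotone. In [G1] one uses the better of the decay along a curve and the decay across it. The next lemma multiplies the two.

**Lemma 3.1.** Let $T$ be one of the atoms of Lemma 2.3, and let $\|\alpha\|_N\le1$. For every $L$,
$$\Big|\int\alpha Te^{i\xi\cdot\mathbf x}\Big|\le C_L\,\mu\big[(1+\lambda w)^{-L}\theta_r+(1+\lambda r)^{-N}\big].\tag{3.1}$$
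For a linear center, $\theta_r=1$. Otherwise $\theta_r=(1+\lambda r^k)^{-1}$, except for a bounded number of values of $r$, depending on $\xi$, for which $\theta_r=(1+\lambda r^k)^{-1/2}$.

**Proof.** Substituting $x=rX$ and $y=\psi(rX)+wZ$ turns the integral into
$$\mu\iint\tilde\alpha\,A\,e^{i\phi(X)+i\xi_2wZ}\,dX\,dZ,\qquad\phi(X)=\xi_1rX+\xi_2\psi(rX).\tag{3.2}$$
Here $|\partial_X^i\partial_Z^j\tilde\alpha|\lesssim(w/r)^j$ for $i+j\le N$.

If $|\xi_1|\ge C_1|\xi_2|$ with $C_1$ large, then $|\phi'|\approx\lambda r$, and the higher derivatives of $\phi$ are $O(\lambda r)$. Integrating by parts $N$ times in $X$ gives the bound $\mu(1+\lambda r)^{-N}$. So suppose $|\xi_2|\approx\lambda$.

If $\psi=cx+c'x^k+\cdots$ with $c'\ne0$, then $|\phi''|\approx\lambda r^k$. Moreover $|\phi'|\gtrsim\lambda r^k$ unless $|\xi_1+c\xi_2|\approx\lambda r^{k-1}$, and this happens for boundedly many $r$ because $k>1$. So the $X$ integral of $e^{i\phi}$ against a $C^1$-bounded amplitude is $O(\theta_r)$. This settles the case $\lambda w\le1$.

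If $\lambda w>1$, integrate by parts repeatedly in $Z$. Stop working on a term as soon as $\tilde\alpha$ has received $N$ derivatives or $A$ has received $L$. A term of the first kind is at most $C\mu(\lambda w)^{-N}(w/r)^N=C\mu(\lambda r)^{-N}$. In a term of the second kind, $\tilde\alpha$ has received fewer than $N$ derivatives, so the amplitude is still $C^1$-bounded in $X$. Such a term is at most $C\mu(\lambda w)^{-L}\theta_r$. ∎

**Lemma 3.2.** Let $L>\delta+1$. For each family of atoms of $g-R_0$,
$$\sum\mu(1+\lambda w)^{-L}\theta_r\lesssim\lambda^{-\delta}(\ln\lambda)^e,$$
where $e=1$ if the family comes from a critical term and $e=0$ otherwise.

**Proof.** We use (2.5) with $\kappa=\delta$ throughout.

*Linear center.* A vertex atom has $\mu\le w^\delta$. For an edge family, fix $w$ and sum over $w^{1/m_1}\le r\le w^{1/m_2}$. If $a\ne-1$, the sum is geometric, and its end terms are $O(w^\delta)$. If $a=-1$, the sum is $O(w^{1+b}|\ln w|)$, where $1+b\ge\delta$ with equality only for a critical term. So in every case the total mass at width $w$ is $O(w^\delta|\ln w|^e)$. Summing over $w$ gives the claim.

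*Nonlinear center, $\delta>1/2$.* Put $\rho=r^k$, so that $w\le\rho$. The second inequality in (2.5) says that $\mu\le w^{\delta-1/2}\rho^{1/2}$. Summing over $w$ leaves at most
$$C\sum_r\rho^{1/2}\min(\rho,\lambda^{-1})^{\delta-1/2}\,\theta_r.$$
The part with $\lambda\rho\le1$ is $O(\lambda^{-\delta})$. The rest is $C\lambda^{-\delta}\sum_{\lambda\rho>1}(\lambda\rho)^{1/2}\theta_r$. This sum is geometric apart from boundedly many terms of size at most $1$.

*Nonlinear center, $\delta\le1/2$.* The first inequality in (2.5) says that $\mu\le\rho^\delta$. For an edge family with $b\ne-1$, the masses at fixed $r$ are geometric in $w$. If $b=-1$, they total $O(r^{1+a}|\ln r|)$, where $1+a\ge\delta k$ with equality only for a critical term. So the total mass at length $r$ is $O(\rho^\delta|\ln\rho|^e)$.

It remains to sum $\rho^\delta|\ln\rho|^e\theta_r$ over $r$. Since $0<\delta<1$, the nonexceptional values of $r$ contribute $O(\lambda^{-\delta}(\ln\lambda)^e)$. Since $\delta\le\frac12$, so does each exceptional value. ∎

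**Proof of (1.6).** Add (3.1) over the atoms of $g-R_0$. The first terms are handled by Lemma 3.2. The second terms total at most $C\sum\int_Qg\,(1+\lambda|\mathbf x|)^{-N}\lesssim\Theta_N(\lambda)$. The atoms of $R_0$ have $w=r$, so by (3.1) with $L=N$ they also contribute $O(\Theta_N)$. ∎

**Proof of Theorem 1.1a.** The Fourier transform of $\alpha R_0$ decays rapidly. For the atoms of $g-R_0$, take $N=L+1$ in (3.1). Since $w\le r$ and $r^k\le r$, the first term then dominates the second. By Lemma 3.2, it remains only to remove the logarithm contributed by a balanced edge.

Consider such an edge in both half-planes at once, and use (2.6). The error terms give atoms of mass
$$w^\delta\big(r^{1/q}+w/r^{m_1}+r^{m_2}/w\big).$$
At fixed $w$ these total $O(w^\delta)$, so they contribute $O(\lambda^{-\delta})$. The main term is a constant times
$$|x|^{-1}z^{\delta-1}\big(1\pm\operatorname{sgn}(xz)\big)(\zeta^+_\sigma-\zeta_\sigma^-),$$
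with cutoffs that are even in $x$. Because $z^{\delta-1}$ is a polynomial, $|x|^{-1}z^{\delta-1}\zeta^\pm_\sigma$ is a sum of atoms with $w=r^{m_1}$ or $w=r^{m_2}$ and mass $w^\delta$. These also contribute $O(\lambda^{-\delta})$.

What remains is odd in $x$. Its dyadic pieces are $w^\delta(rw)^{-1}A(x/r,z/w)$, with $A$ odd in its first variable. Put $\xi'=\xi_1+c\xi_2$. Since $w\le r$, the Fourier transform of such a piece is at most
$$Cw^\delta\min\big(r|\xi'|,(r|\xi'|)^{-1}\big)(1+\lambda w)^{-L}.$$
Summing over $r$ and then over $w$ gives $O(\lambda^{-\delta})$. Multiplication by $\alpha$ convolves the Fourier transform with a Schwartz function, which preserves this bound. ∎

**Proof of (1.7).** Choose the coordinates of Section 1 so that $y=\mathbf x\cdot v$. Then $\xi_1$ is bounded, and absorbing $e^{i\xi_1x}$ into $\alpha$ lets us take $\xi_1=0$. There are three kinds of atoms.

- If $w=r$, then (3.1) gives $C\mu(1+\lambda r)^{-N}$.
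- If $\psi=0$, then $N$ integrations by parts in $Z$ in (3.2) give $C\mu(1+\lambda w)^{-N}$.
- If $\psi\ne0$ has order $o$, then $w\le r^o$ and $|\phi'|\approx\lambda r^o$, with higher derivatives $O(\lambda r^o)$. Integration by parts in $X$ gives $C\mu(1+\lambda r^o)^{-N}$.

On the set $Q$, we have $|y|\lesssim r$, $|y|\lesssim w$ and $|y|\lesssim r^o$ respectively. So each bound is at most $C\int_Qg\,(1+\lambda|y|)^{-N}$, and (1.7) follows by addition. For $N=1$, (1.2) then gives the upper bounds stated in Theorem 1.3. ∎

**Proof of Theorem 1.4a.** Let $\mathcal C^{\mathbb R}$ be the algebra generated by real powers and logarithms of positive globally subanalytic functions. We use two known facts.

1. A parametric integral of a function in $\mathcal C^{\mathbb R}$ agrees, wherever it converges absolutely, with a function in $\mathcal C^{\mathbb R}$ [CCRS, Theorem 2.4].
2. These functions are definable in the o-minimal structure $\mathbb R_{\rm an,exp}$ [DMM]. In a definable family of functions of one variable, the number of intervals of monotonicity is uniformly bounded [D, Chapter 3].

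Let $D$ be $D_0$, or an annulus $\{r\le|\mathbf x|\le2r\}\subset D_0$. Let $g_s$ be the restriction of $g$ to $D\cap\{s\le\xi\cdot\Gamma\le s+\pi\}$. Put $\mu(s)=\int g_s$ and $\Psi(s)=\int\alpha g_s$. By Fubini's theorem, as in [BGZZ],
$$2\Big|\int_D\alpha ge^{i\xi\cdot\Gamma}\Big|=\Big|\int\Psi(s)e^{is}ds\Big|\le\operatorname{Var}\Psi .$$

Since $\alpha$ need not be definable, we bound this variation using the Knothe–Rosenblatt map [R]. Put
$$G_j(x_1,\dots,x_{j-1},\tau)=\int_{x_j\le\tau}g_s\,dx_j\cdots dx_n,$$
and take the definable versions of these integrals given by fact 1. For $\omega\in(0,1)^n$, define the coordinates $T^j$ of $T_s(\omega)$ successively: $T^j$ is the least $\tau$ with
$$G_j(T^1,\dots,T^{j-1},\tau)\ge\omega_j\,G_j(T^1,\dots,T^{j-1},\infty).$$
If this recipe fails or leaves $D$, let $T_s(\omega)$ be the outermost point of $D$ on the positive $x_1$-axis.

When $\mu(s)>0$, that exception occurs only for a null set of $\omega$, and $T_s$ carries Lebesgue measure to $g_s\,d\mathbf x/\mu(s)$. Hence for every $s$,
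$$\Psi(s)=\int\mu(s)\,\alpha(T_s(\omega))\,d\omega .$$
Both $\mu$ and $T$ are definable jointly in $(s,\xi,r,\omega)$. By fact 2, $\operatorname{Var}\mu\lesssim S(\xi)$, and each path $s\mapsto T_s(\omega)$ has variation $O(\operatorname{diam}D)$. Therefore
$$\operatorname{Var}\Psi\lesssim\big(\sup_D|\alpha|+\operatorname{diam}D\cdot\operatorname{Lip}_D\alpha\big)S(\xi).$$
Taking $D=D_0$ proves the first claim. For the second, apply this to the $O(\ln\lambda)$ dyadic annuli of radius $\gtrsim1/\lambda$. On the remaining ball $\xi\cdot\Gamma$ varies by $O(1)$, so that ball has mass $O(S(\xi))$. ∎

## 4. Proofs of sharpness statements

A *test function* of width $w$ and order $L$ is a function
$$\varphi(x,y)=B\Big(\frac{x-x_0}{\ell},\frac{y-l(x)}w\Big).$$
Here $l$ is affine and $\ell>0$. The function $B$ ranges over a bounded subset of $C_c^\infty(\mathbb R^2)$ and satisfies $\int B(X,Z)Z^jdZ=0$ for $0\le j<L$. The following is a variant of a standard argument; compare Section 1.1 of [BGZZ].

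**Lemma 4.1.** Let $0<\kappa<L+1$ and $e\ge0$. If $K_\alpha=o(\lambda^{-\kappa}(\ln\lambda)^e)$, then $\int\alpha g\varphi=o(w^\kappa|\ln w|^e)$ as $w\to0$, uniformly in $x_0,\ell,l$ and $B$. The same holds with $O$ in place of $o$.

**Proof.** We have $|K_\alpha(\xi)|\le\tau(|\xi_2|)|\xi_2|^{-\kappa}\ln^e(2+|\xi_2|)$ with $\tau$ bounded. In the $o$ case, $\tau$ tends to $0$ at infinity. Fourier inversion and a linear change of variables give
$$\Big|\int\alpha g\varphi\Big|\lesssim\int|\hat B(s)|\,\tau(|s_2|/w)\,(|s_2|/w)^{-\kappa}\ln^e(2+|s_2|/w)\,ds .$$
Since $|\hat B(s)|\lesssim\min(1,|s_2|)^L(1+|s|)^{-3}$, dominated convergence applies. ∎

**Proof of Theorem 1.1b.** Multiplication by a smooth function preserves the bound $o(\lambda^{-\delta}(\ln\lambda)^{e_0})$. So we may assume $\alpha=1$ near the origin. By Lemma 4.1, it suffices to find test functions of order $L>\delta-1$, or differences of two of them, supported near the origin, with $w\to0$ and
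$$\Big|\int g\varphi\Big|\gtrsim w^\delta|\ln w|^{e_0}.\tag{4.1}$$
Fix a nonzero smooth $b_*\ge0$ supported in $[0,1]$. If $e_0=0$, Lemma 2.1b puts us in one of Cases 1–3. If $e_0=1$, we are in Case 4 or Case 5.

*Case 1: $\delta=(M+\frac12(m-\bar m))/m$ for some horn $H=(\psi,m)$.* Take $L$ larger than $\delta$ and than the degrees of the polynomials $P_\nu$ with $\nu<\nu(H)$. Since $P_{\nu(H)}$ is not a polynomial on $\Omega_H$, there is an $\eta\in C_c^\infty(\Omega_H)$ that annihilates all polynomials of degree less than $L$ and has $\int P_{\nu(H)}\eta=1$. Put
$$w=r^m,\qquad\ell=r^{1+(m-\bar m)/2},\qquad\varphi=b_*\Big(\frac{x-r}\ell\Big)\,\eta\Big(\frac{y-\psi(x)}{x^m}\Big).$$
Let $l$ be the tangent line to $\psi$ at $r$. For $j\ge2$ and nonlinear $\psi$,
$$\ell^j|\psi^{(j)}|/w\lesssim(\ell/r)^2r^{k-m}=r^{k-\bar m}\le1 .$$
So $\varphi$ is a test function of order $L$. By (1.3), $\int g\varphi\approx\ell\,r^{m+\nu(H)}=w^\delta$ as $r\to0$.

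*Case 2: $\delta=M/\bar m$ for some horn, and this is the strictly smaller quantity in (1.4).* Then $\bar m=k<m$ and $\delta<1/2$, so $L=0$ suffices. Let $cx$ be the linear part of $\psi$. Take $w=Cr^k$ with $C$ large, and $\varphi=\zeta(x/2r)\,\zeta((y-cx)/w)$. By (2.2), $\int g\varphi\gtrsim r^M\approx w^\delta$.

*Case 3: $\delta$ comes from a nonregular infinite edge.* Choose $\eta\in C_c^\infty(\mathbb R\setminus\{0\})$ with $L$ vanishing moments and $\int h_0\eta=1$. Fix a small $r$ and put $\varphi=b_*((x-r)/\ell)\,\eta(z/w)$, where $\ell=r$ for a straight edge and $\ell=w^{1/2}$ for a curved one. This is a test function, as in Case 1. By (2.3), $\int g\varphi\approx\ell w^{1+b_0}\approx w^\delta$ as $w\to0$.

*Case 4: a curved edge has a critical term.* Then $\delta\le1/2$, and we use the $\varphi$ of Case 2. For at least one sign of $z$, we have $g\gtrsim x^{\delta k-1}|z|^{-1}$ on the region $\Lambda x^{m_2}\le|z|\le x^{m_1}/\Lambda$. Integrating over $r\le x\le2r$ gives $\int g\varphi\gtrsim r^{\delta k}|\ln r|$, which is (4.1).

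*Case 5: a straight edge that is not balanced has a critical term.* In the notation of (2.6), put
$$h(z)=\big(\chi(+,\operatorname{sgn}z)+\chi(-,\operatorname{sgn}z)\big)|z|^{\delta-1}.$$
Suppose $h$ were a polynomial. Then $\delta$ would be odd, and the bracket would not depend on $\operatorname{sgn}z$. Since the edge is not regular, $\chi(+,+)\ne\chi(+,-)$, and so the edge would be balanced. Hence $h$ is not a polynomial.

Choose $\eta$ as in Case 3, with $\int h\eta=1$. Fix $m_1<n_1<n_2<m_2$, put $r_i=w^{1/n_i}$, and let
$$\varphi=\big(\zeta(x/r_2)-\zeta(x/r_1)\big)\,\eta(z/w).$$
On its support, $t,Z_1,Z_2$ tend to $0$ uniformly as $w\to0$. By (2.6),
$$\int g\varphi=(W(0)+o(1))\,w^\delta\ln(r_2/r_1),$$
which is (4.1). ∎

**Completion of the proof of Theorem 1.2.** Fix $\alpha_1\in C_c^\infty(U)$ with $\alpha_1\ge0$, equal to $1$ near the origin. The amplitudes
$$\alpha_1(\mathbf x)\,e^{-i\xi\cdot\mathbf x}\,(1+\lambda^2|\mathbf x|^2)^{-N/2}\tag{4.2}$$
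are bounded in $S_N$, uniformly in $\xi$. They show that the left side of (1.6) is $\gtrsim\Theta_N(\lambda)$ for every $\xi$.

So if the left side were $o(\cdot)$ of the right side, then $\delta<\infty$, and every $\alpha\in S_N$ would satisfy $K_\alpha=o(\lambda^{-\delta}(\ln\lambda)^{e_1})$. If $e_1=e_0$, this contradicts Theorem 1.1b. Otherwise there is a balanced edge. Take $\alpha=\alpha_1\chi_{\{x>0\}}\zeta(y/(\Lambda x))$, which lies in $S_N$. Then Case 5, with $h_0$ in place of $h$, gives the contradiction. This proves a).

For b), apply Theorem 1.1a to $\alpha_1$, and then Lemma 4.1 with $L=0$. If $\delta\ge1$, the disk of radius $w$ has mass $O(w^\kappa)$ for every $\kappa<1$. So $\epsilon\ge1$, and by a) the best exponent is $1$. If $\delta<1$, that disk has mass $O(w^\delta|\ln w|^{e_0})$. Summing over dyadic radii gives $\Theta_1\lesssim\lambda^{-\delta}(\ln\lambda)^{e_0}$, so (1.6) implies (1.5).

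Now suppose also that $\alpha\ge c>0$ near the origin. Each $\varphi$ in (4.1) is bounded, and is supported close to the origin in a strip of width $O(w)$. So $|\varphi|\lesssim\tilde\varphi$ for a nonnegative test function $\tilde\varphi$ of order $0$ and width $Cw$, supported where $\alpha\ge c$. Hence $\int\alpha g\tilde\varphi\gtrsim w^\delta|\ln w|^{e_0}$, and Lemma 4.1 gives sharpness. ∎

**Completion of the proofs of Theorems 1.3 and 1.4.** Fourier inversion gives
$$\int\alpha g\,\zeta(\mathbf x\cdot v/w)=\frac1{2\pi}\int\hat\zeta(\tau)K_\alpha(\tau v/w)\,d\tau .$$
Suppose $\delta_v<1$ and $K_\alpha=o(\lambda^{-\delta_v}(\ln\lambda)^{e_v})$ along $\mathbb Rv$. By dominated convergence, the right side is $o(w^{\delta_v}|\ln w|^{e_v})$. For $\alpha$ as in Theorem 1.3, this contradicts (1.2). When $\delta_v\ge1$, the amplitudes (4.2) show that no exponent above $1$ holds for the class $S_1$.

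For Theorem 1.4b, one implication is part a). For the other, positivity of $\alpha$ and Fourier inversion give
$$S(\xi)\lesssim\sup_s\int\alpha g\,\zeta\big((\xi\cdot\Gamma-s)/\pi\big)\lesssim\int|\hat\zeta(\pi\tau)|\,|I(\tau\xi)|\,d\tau .$$
If $I=O(\lambda^{-\kappa}(\ln\lambda)^e)$ with $\kappa<1$, the last integral satisfies the same bound. ∎
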